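\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\bA{\mathbb{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\fS{\mathfrak{S}}
\newcommand\hol{\operatorname{hol}}

\begin{document}

\title{Modular forms and fullerenes with distant pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count fullerenes whose pentagons are at mutual distance at least $d$. For every $d$, we express the generating series of the oriented ones through Eisenstein series, binary theta series and a rational function. We also show that the number of hexagons from which such fullerenes always exist is $\frac{15}{2}d^2+O(d^{5/4})$, and that the exponent $5/4$ cannot be lowered below $6/5$.
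\end{abstract}

\maketitle

\section{Introduction}

A fullerene is a trivalent map on the sphere whose faces are pentagons and hexagons. If it has $2n$ vertices, then it has $12$ pentagons and $n-10$ hexagons. Thurston \cite{Th98} identified oriented fullerenes with orbits of vectors in a Hermitian lattice of signature $(1,9)$. Engel and Smillie \cite{ES18,ES23} deduced that their generating series is a linear combination of Eisenstein series. The count up to reflection is treated by Kat \cite{Ka26a}.

The fullerenes favoured in chemistry are those whose pentagons stay apart. The {\it separation} of a fullerene is the least distance between two pentagons in the dual graph. Separation at least $2$ is the isolated pentagon rule. Goedgebeur and McKay \cite{GM15} studied separation at least $d$ for arbitrary $d$. They found the smallest examples, proved that examples exist for all large numbers of hexagons, and counted them by computer for $d\le5$ and up to $400$ vertices. This leaves two problems: to find the counting function, and to find the size from which examples always exist.

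Among the fullerenes with $2n$ vertices and separation at least $d$, let $F_d(n)$ be the number of isomorphism classes and $A_d(n)$ the number of oriented isomorphism classes. Let $W_d(n)$ be the number of oriented classes counted with weight $1/|\mathrm{Aut}^+|$. Put $\cE=\ZZ[e^{2\pi i/3}]$ and $\chi=\left(\frac{\cdot}{3}\right)$. Let $\|\cdot\|$ be the norm on $\CC$ whose unit ball is the convex hull of the sixth roots of unity. We prove:

\begin{theorem}\label{thm1}
Fix $d\ge1$.
\begin{enumerate}
\item[(a)] The series $\sum_nA_d(n)q^n$ is a rational function of $q$ plus a finite linear combination of series $q^{-t}E(q)$. Here $t\in\QQ_{\ge0}$, and $E$ is a binary theta series or an Eisenstein series of weight between $2$ and $10$ (quasimodular in weight $2$).
\item[(b)] Up to $O(n^\varepsilon)$, the number $W_d(n)$ is given by the closed formula \eqref{closed} below. Both $A_d(n)$ and $2F_d(n)$ equal $W_d(n)+O(n^5)$. In particular
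\begin{equation}\label{two}
F_d(n)=\frac{1}{2^{17}3^{13}5^2}\Big(1618\,\sigma_9(n)-9\sum_{z\in\cE,\ \|z\|<d}\rho(3n+|z|^2)\Big)+O(n^7),
\end{equation}
where
$$\sigma_9(n)=\sum_{t|n}t^9,\qquad \rho(M)=\sum_{t|M}\chi(t)t^8+\sum_{t|M,\ 3|t}\chi(M/t)t^8 .$$
\end{enumerate}
The implied constants depend on $d$ and $\varepsilon$.
\end{theorem}

It has been observed that isolated pentagon fullerenes with $N$ vertices are about as numerous as all fullerenes with $N-48$ vertices (cf.~\cite{SWA15}). Theorem \ref{thm1} gives the exact constant, for every $d$.

\begin{corollary}\label{cor}
Put $s_d=\frac{44\sqrt3}{\pi}d(d-1)$. Among the fullerenes with at most $N$ vertices, the proportion with separation at least $d$ is
$$(1-s_d/N)^{10}+O(N^{-2}).$$
\end{corollary}

The total number grows like $N^{10}$, so the condition costs $s_d$ vertices. Here $s_2=48.51\ldots$ and $s_3=145.55\ldots$. For comparison, the tables in \cite{GM15} show that $F_2(200)$ lies between $F_1(175)$ and $F_1(176)$, and that $F_3(200)$ is almost equal to $F_1(128)$.

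For the second problem, let $h_d$ be the least integer such that every $h\ge h_d$ is the number of hexagons of a fullerene with separation at least $d$.

\begin{theorem}\label{thm2}
There are constants $c_1,c_2>0$ such that, for all large $d$,
$$c_1d^{6/5}\le h_d-\tfrac{15}{2}d^2\le c_2d^{5/4}.$$
\end{theorem}

Both theorems rest on Proposition \ref{sep}, which reads off the separation from the pairings of Thurston's vector with the roots of the lattice. Inclusion--exclusion over these roots then leads to sublattices, on which we apply Siegel's mass formula. Inclusion--exclusion over strata was used for $d=1$ in \cite{ES23}, where the final coefficients are fitted to computer data. No such data enter here.

The terms of Theorem \ref{thm1}(a) not covered by \eqref{closed} are described in the proof but not tabulated, and fullerenes with an orientation-reversing symmetry are only estimated. The article \cite{Ka26b} quotes a separate paper on the isolated pentagon case, which we have not seen. We therefore claim no priority for the case $d=2$ of Theorem \ref{thm1} and Corollary \ref{cor}.

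\subsection*{Outline of paper} Section 2 recalls Thurston's lattice and describes the separation in terms of roots. Section 3 computes the masses that we need as coefficients of Eisenstein series. The two theorems are proved in Sections 4 and 5.

\section{Fullerenes and roots}

In this section we translate the condition on pentagons into lattice theory. Put $\theta=i\sqrt3$. A {\it lattice} is a free $\cE$-module $L$ of finite rank with a Hermitian form $h$, linear in the first variable, with values in $\theta^{-1}\cE$. Then $Q(x)=h(x,x)$ is an integral quadratic form with bilinear form $(x,y)=2\,\mathrm{Re}\,h(x,y)$. If $L$ is nondegenerate, its dual for $(\,,)$ is
$$L^\vee=\{x\in L\otimes\QQ~|~h(x,L)\subset\theta^{-1}\cE\}.$$
A {\it root} is a vector $r\in L$ with $Q(r)=-1$, and $\cE r$ is a {\it root line}. In a negative definite space we write $|w|^2=-Q(w)$. We will often use
\begin{equation}\label{norms}
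|z|\le\|z\|\le\tfrac{2}{\sqrt3}|z|\qquad(z\in\CC).
\end{equation}

\subsection{The period lattice}\label{period}
A {\it framed cone sphere} is an oriented sphere with a flat metric whose cone points have curvatures in $\frac{\pi}{3}\{1,\ldots,5\}$, together with a parallel field of lattices isometric to $\cE$ in its tangent planes. The dual triangulation of a fullerene, made of unit equilateral triangles, is one with twelve cone points.

We use the following results of Thurston \cite{Th98}, in the form given in \cite[\S\S2--3]{ES18}. Our $h$ is one third of the form $\star$ used there. There is a lattice $\Lambda=\Lambda^\vee$ of signature $(1,9)$ with the following properties, where $\Gamma=U(\Lambda)$ and $\cC=\{v\in\Lambda\otimes_\cE\CC~|~Q(v)>0\}$.
\begin{enumerate}
\item The quotient $\Gamma\backslash\cC$ is the space of framed cone spheres. The sphere $X_v$ attached to $v$ has the area of $2Q(v)$ unit triangles.
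\item The spheres with twelve cone points form a dense open set $\cC^\circ$. Its complement is reached by collisions of cone points. On $\cC^\circ$, the stabilizer of $v$ is the group of oriented automorphisms of $X_v$.
\item Locally on $\cC^\circ$, the holonomy (developed vector) of an arc joining cone points is a linear form in $v$, with values in $\cE$ on $\Lambda$. These forms give coordinates.
\item Oriented fullerenes with $2n$ vertices correspond to the $\Gamma$-orbits of vectors $v\in\Lambda\cap\cC^\circ$ with $Q(v)=n$.
\end{enumerate}
For a root $r\in\Lambda$ we put
$$\hol_r(v)=\theta\,h(v,r).$$
Projection to the negative definite space $v^\perp$ shows that only finitely many roots have $|\hol_r(v)|$ below a given bound, locally uniformly in $v\in\cC$. By Cauchy--Schwarz in $v^\perp$, two roots $r,s$ satisfy
\begin{equation}\label{cs}
|h(r,s)|\le1+\frac{2\max(|h(v,r)|^2,|h(v,s)|^2)}{Q(v)}.
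\end{equation}

Twelve distinct points of $\mathbb P^1$ that are invariant under a nontrivial M\"obius transformation depend on at most five moduli. Hence an element $g\ne1$ of $\Gamma$ with a fixed point in $\cC^\circ$ satisfies
\begin{equation}\label{rank6}
\operatorname{rank}\Lambda^g\le6.
\end{equation}
The reflection of order three in a root $r$ belongs to $\Gamma$, so $r^\perp$ does not meet $\cC^\circ$.

\begin{lemma}\label{root}
Let $v\in\cC^\circ$. The holonomy of an embedded straight segment joining two distinct cone points of $X_v$, with no cone point in its interior, is $\hol_s$ for a root $s$.
\end{lemma}

\begin{proof}
Since $\Lambda=\Lambda^\vee$, the holonomy is $\theta h(\cdot,s)$ for some $s\in\Lambda$. We use Thurston's surgery. Cut along the segment and insert two isosceles triangles with base angles $\pi/6$, glued to each other along their legs. The two cone points are replaced by a single one, and the area form becomes $Q+|h(\cdot,s)|^2$. This is a Hermitian form in the nine periods of a sphere with eleven cone points, and these periods are linear in $v$. So the form is degenerate, which means that $Q(s)=-1$.
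\end{proof}

\subsection{Separation}
The framing lets us measure paths on $X_v$ with the norm $\|\cdot\|$. For $v\in\cC^\circ$, let $\delta(v)$ be the least such length of a path joining two distinct cone points. This is a continuous function of $v$. Among the minimizing paths, one of least Euclidean length is a segment as in Lemma \ref{root}.

For a fullerene, $\delta(v)$ is the separation. Indeed, the length of an edge path is its number of edges. Conversely, a segment with holonomy $a+be^{\pi i/3}$, where $a,b\ge0$, has length $a+b$, and the triangles that it meets contain an edge path of that length with the same ends.

Let $v_0\in\Lambda$ correspond to the icosahedral triangulation, so that $Q(v_0)=10$. Put $z_0=(1+e^{\pi i/3})/2$. The next lemma is a continuous form of the packing argument of \cite{GM15}.

\begin{lemma}\label{pack}
For $v\in\cC^\circ$ we have $Q(v)\ge\frac{15}{2}\delta(v)^2$. If equality holds, then $v$ lies in the $\Gamma$-orbit of $\delta(v)z_0v_0$.
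\end{lemma}

\begin{proof}
Write $\delta=\delta(v)$. We first show that no straight loop at a cone point $p$ has norm less than $\delta$. Otherwise choose such a loop at $p$ of least Euclidean length. Its two ends cut the angle $5\pi/3$ at $p$ into positive multiples of $\pi/3$. So on one side the angle is $\alpha\in\{\pi/3,2\pi/3\}$.

On that side, erect over the developed loop the isosceles triangle with base angles $\alpha/2$. Seen from the initial vertex, all its points have norm less than $\delta$, and all except the vertices are closer in Euclidean distance than the end of the loop. By the definition of $\delta$ and the choice of the loop, the triangle maps to $X_v$, locally isometrically away from its vertices. Both legs map to the bisector of $\alpha$. A small circular arc of angle $\pi-\alpha$ about the apex therefore closes up. This is impossible, since every point of $X_v$ has total angle at least $5\pi/3$.

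Next suppose that two different segments of norm less than $\delta/2$ join a point to cone points. Choose two that make the smallest angle. The triangle which they span contains no further cone point, and its third side has norm less than $\delta$. We have just excluded this.

Thus the open balls of radius $\delta/2$ about the cone points are disjoint pentagons. Each consists of five equilateral triangles of side $\delta/2$, so $2Q(v)\ge60(\delta/2)^2$. In the case of equality the pentagons tile $X_v$. Their angles are $2\pi/3$, so they meet edge to edge, three at each corner. They form a dodecahedron, and the centres of adjacent pentagons are joined by segments with holonomy $\delta z_0$, up to units.
\end{proof}

\begin{proposition}\label{sep}
The set $\cC^\circ$ is the complement of the hyperplanes $r^\perp$, and on it
$$\delta(v)=\min_r\|\hol_r(v)\|,$$
where $r$ runs over all roots of $\Lambda$.
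\end{proposition}

\begin{proof}
By Lemma \ref{root}, $\delta(v)=\|\hol_s(v)\|$ for some root $s$. Since $\delta$ tends to $0$ at a collision, every point of $\cC\smallsetminus\cC^\circ$ is orthogonal to a root. The converse was noted after \eqref{rank6}.

Suppose that $v\in\cC^\circ$ and that $l=\|\hol_r(v)\|<\delta(v)$ for a root $r$. Put
$$v(t)=v+t\,h(v,r)r\qquad(0\le t\le1).$$
Then $Q(v(t))\ge Q(v)$ and $\hol_r(v(t))=(1-t)\hol_r(v)$. The path leaves $\cC^\circ$ for the first time at some $t_0\le1$.

For $t<t_0$, let $s$ be a root with $\delta(v(t))=\|\hol_s(v(t))\|$. By Lemma \ref{pack}, both $|h(v(t),r)|^2$ and $|h(v(t),s)|^2$ are at most $\frac{2}{45}Q(v(t))$. Then \eqref{cs} gives $|h(r,s)|\le\frac{49}{45}<\frac{2}{\sqrt3}$. So $h(r,s)$ is zero, a unit, or a unit divided by $\theta$. By \eqref{norms}, multiplication by such a number does not increase $\|\cdot\|$. Hence
$$\Big\|\frac{d}{dt}\hol_s(v(t))\Big\|=\|\hol_r(v)\,h(r,s)\|\le l .$$

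The continuous function $\delta(v(t))$ thus agrees at each point with a member of a locally finite family of $l$-Lipschitz functions. It is therefore $l$-Lipschitz, and $\delta(v(t))\ge\delta(v)-l>0$ for $t<t_0$. This contradicts the collision at $t_0$.
\end{proof}

Call a root $r$ {\it short} for $v$ if $\|\hol_r(v)\|<d$. We conclude that $A_d(n)$ is the number of $\Gamma$-orbits of vectors $v\in\Lambda$ with $Q(v)=n$ and no short root.

\section{Eisenstein series associated to Hermitian lattices}

In this section we count vectors with prescribed pairings against a definite sublattice. The {\it mass} of a set with a group action is the sum of $1/|\mathrm{Stab}|$ over its orbits. We write $\chi_i=\chi$ for odd $i$, and $\chi_i=1$ (also at the prime $3$) for even $i$. We put $\mathbf e(x)=e^{2\pi ix}$.

\subsection{Singular series}
Let $K$ be a nondegenerate lattice of rank $k\ge2$, let $\gamma\in K^\vee$, and let $0<m\in Q(\gamma)+\ZZ$. Define $\fS_{K,\gamma}(m)=\prod_p\fS_p$, where
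$$\fS_p=\lim_{e\to\infty}p^{e(1-2k)}\,\#\{x\in K/p^eK~|~Q(x+\gamma)\equiv m \bmod p^e\}.$$
This is $O(1)$ for $k\ge3$ and $O(m^\varepsilon)$ for $k=2$. Up to a scalar and a constant term,
\begin{equation}\label{eis}
E_{K,\gamma}(q)=\sum_{m>0}m^{k-1}\fS_{K,\gamma}(m)q^m
\end{equation}
is the $\gamma$-component of the Eisenstein series of weight $k$ for the Weil representation of $K$ (see \cite{BK01}). For $k=2$ one takes the holomorphic part of the series obtained by Hecke summation, which is quasimodular.

Let $D_p$ be the $p$-part of $K^\vee/K$, let $\gamma_p\in D_p$ be the component of $\gamma$, and put $g_p=\sum_{y\in D_p}\mathbf e(Q(y))$. If $f=\mathrm{ord}_p(m)\ge0$, put
$$U_p=(1-\chi_k(p)p^{-k})\sum_{e=0}^{f}\chi_k(p)^ep^{e(1-k)}.$$

\begin{lemma}\label{local}
Suppose that $D_p$ is killed by $p$, and by $\theta$ if $p=3$. If $\gamma_p\ne0$, then $\fS_p=1$. If $\gamma_p=0$, then
$$\fS_p=\begin{cases}1+g_p(U_p-1)& p\ne3\text{ or $k$ even},\\
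1+\theta^{-1}g_3\,\chi(3^{-f}m)\,3^{(1-k)(f+1)}&p=3\text{ and $k$ odd}.\end{cases}$$
\end{lemma}

\begin{proof}
We have
$$\fS_p=1+\sum_{e\ge1}p^{-2ke}\sum_{t\in(\ZZ/p^e)^\times}\ \sum_{x\in K/p^eK}\mathbf e\Big(\frac{t(Q(x+\gamma)-m)}{p^e}\Big).$$
For $p\ne3$, the lattice $K_p=K\otimes\ZZ_p$ is diagonal with entries $1$ and $p$. For $p=3$, it is an orthogonal sum of self-dual hyperbolic planes and lattices $\langle u\rangle$ with $u\in\ZZ_3^\times$ \cite{Ja62}. In both cases $pQ(K_p^\vee)\subset\ZZ_p$. The substitution $x\mapsto x+p^ey$, with $y\in K_p^\vee$, therefore multiplies the inner sum by $\mathbf e(t(\gamma_p,y))$. So this sum vanishes if $\gamma_p\neq0$.

If $\gamma_p=0$, we may take $\gamma=0$ in $K_p$. The Gauss sum $\sum_x\mathbf e(tQ(x)/p^e)$ is a product over the orthogonal summands. For $p\ne3$, the factors are $(\chi(p)p)^e$ for $\langle1\rangle$ and $(\chi(p)p)^{e+1}$ for $\langle p\rangle$. For $p=3$, they are $3^{2e}$ for a hyperbolic plane and $3^e\chi(tu)\theta$ for $\langle u\rangle$. The products are $g_p\chi(p)^{ek}p^{ek}$ and $g_3\chi(t)^k3^{ek}$ respectively.

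If $p\ne3$ or $k$ is even, the sum over $t$ is a Ramanujan sum, and we get the first formula. In the remaining case it vanishes unless $e=f+1$, when it equals $3^f\chi(-3^{-f}m)\theta$. This gives the second formula.
\end{proof}

\subsection{The mass formula}
We need the following form of Siegel's formula.

\begin{proposition}\label{siegel}
{\rm(a)} Let $K$ have signature $(1,k-1)$ with $k\ge2$, and let a subgroup of finite index in $U(K)$ preserve $K+\gamma$. The mass of $\{x\in K+\gamma~|~Q(x)=m\}$ is a constant times $m^{k-1}\fS_{K,\gamma}(m)$.

{\rm(b)} Let $T$ be a Hermitian matrix over $\theta^{-1}\cE$ of signature $(1,j)$, with $j\le8$ and $T_{11}>0$. Put $k=10-j$. Consider the tuples $(v,s_1,\ldots,s_j)$ in $\Lambda$ with Gram matrix $T$ for which $s_1,\ldots,s_j$ span a primitive sublattice. Their mass under $\Gamma$ is
$$\kappa\,|\det T|^{k-1}\prod_{i=k}^{9}\frac{3^{(i-10)/2}(2\pi)^i}{(i-1)!}\,\prod_p\alpha_p .$$
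Here $\alpha_p$ is the $p$-adic density of such tuples, and $\kappa$ depends on neither $j$ nor $T$.
\end{proposition}

Densities are taken with respect to the integral structures $\Lambda$ for the vectors, $\ZZ$ for the diagonal entries of $T$, and $\theta^{-1}\cE$ for the entries above the diagonal.

\begin{proof}
We prove (b). The group $G=SU(\Lambda\otimes\QQ)$ acts on the variety $X$ of tuples with Gram matrix $T$. The set $X(\QQ)$ is nonempty because $j+1<10$. By Witt's theorem, the action is transitive on rational points and on adelic points. The stabilizer is a special unitary group, so it has Tamagawa number one. Thus, by \cite[Chapters II and IV]{We82},
$$\int_{G(\QQ)\backslash G(\bA)}\sum_{x\in X(\QQ)}\phi(g^{-1}x)\,dg=\int_{X(\bA)}\phi$$
for the Tamagawa measures.

At the finite places, let $\phi$ be the characteristic function of the tuples in question. At infinity, let it be $\psi(\CC v)$, where $\psi$ is a fixed compactly supported function of integral one on the complex ball $\mathbb P\cC$. By strong approximation, the left side is a fixed constant times the mass under $SU(\Lambda)$, and hence a fixed constant times the mass under $\Gamma$.

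The right side is $\prod_p\alpha_p$ times a real integral, which we compute one vector at a time. The vector $v$ contributes a fixed constant times $T_{11}^9$. Let $T_i$ be the Gram matrix of the first $i$ vectors. The next vector has a prescribed component in their span. Its other component lies on a sphere in a definite space of complex dimension $10-i$. Now $\Lambda$ has covolume one for $(\,,)$, and $\theta^{-1}\cE\subset\CC$ has covolume $1/(2\sqrt3)$. So this vector contributes
$$\frac{3^{-i/2}}{|\det T_i|}\cdot\frac{(2\pi)^{10-i}}{(9-i)!}\Big|\frac{\det T_{i+1}}{\det T_i}\Big|^{9-i}.$$
The product over $1\le i\le j$ gives (b).

The same argument with one vector proves (a) for the stabilizer of $K+\gamma$ in $SU(K)$. Passing to a commensurable group multiplies all masses by one constant.
\end{proof}

\subsection{Lattices spanned by roots}\label{explicit}
A negative definite lattice generated by roots is an orthogonal sum of copies of four lattices $R_1,\ldots,R_4$, of ranks $1,\ldots,4$ \cite{Al09}. Up to sign, their underlying $\ZZ$-lattices are $A_2$, $D_4$, $E_6$ and $E_8$.

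Let $S$ be a lattice of rank $j\le8$ that contains such a sum with finite index, and put $k=10-j$. Then $S^\vee/S\cong(\cE/\theta)^a\oplus(\cE/2)^b$ for some $a,b$. Let $\mathcal S$ be the finite set of isomorphism classes of such lattices with $a,b\le k$, including $S=0$. For $S\in\mathcal S$ put
$$\nu_S=|\det S|^{k-1}\prod_{i=k}^9\beta_i\prod_{i=k-b+1}^k\Big(1-\frac{\chi_i(2)}{2^{i}}\Big)\prod_{i=k-a+1}^k\Big(1-\frac{\chi_i(3)}{3^{i}}\Big).$$
Here $\det S$ is the determinant of a Gram matrix of $h$, and
$$\beta_i=\frac{3^{(i-10)/2}(2\pi)^i}{(i-1)!\,L(i,\chi_i)},\qquad(\beta_2,\ldots,\beta_9)=\Big(\frac8{27},3,\frac{80}9,27,56,\frac{729}7,160,\frac{3^{11}}{809}\Big).$$
For $w\in S^\vee$ put
$$e_{S,w}(m)=L(k,\chi_k)\,m^{k-1}\prod_p\fS_p,$$
where $\fS_p$ is given by the formulas of Lemma \ref{local} for the rank $k$, the group $S^\vee/S$ with the form $|\cdot|^2$, and the class of $w$. Apart from its factors at $2$ and $3$, this is the divisor sum $\sum_{t|m}\chi_k(m/t)t^{k-1}$. Finally put
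$$C=\frac{809}{2^{15}3^{13}5^2}.$$

\begin{proposition}\label{massS}
Let $S$ be as above and $w\in S^\vee$. Consider the pairs consisting of a primitive embedding $S\hookrightarrow\Lambda$ and a vector $v\in\Lambda$ with $Q(v)=n>0$ whose projection to $S^\vee$ is $w$. Their mass under $\Gamma$ is
$$C\,\nu_S\,e_{S,w}(n+|w|^2)$$
if $S\in\mathcal S$, and zero otherwise.
\end{proposition}

\begin{proof}
For a primitive embedding, local or global, let $K$ be the orthogonal complement of $S$. It has rank $k$. Its discriminant group is $S^\vee/S$ with the form $|\cdot|^2$, because $\Lambda$ is self-dual. In particular $a,b\le k$.

We apply Proposition \ref{siegel}(b) to $v$ and a basis of $S$. Here $|\det T|=m|\det S|$ with $m=n+|w|^2$. Given a primitive embedding over $\ZZ_p$, the projection $\Lambda_p\to S_p^\vee$ is surjective with kernel $K_p$. Hence $\alpha_p=\alpha_p'\fS_p$, where $\alpha'_p$ is the density of primitive embeddings of $S$. We claim that
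\begin{equation}\label{prim}
\alpha'_p=\prod_{i=k-l_p+1}^{10}(1-\chi_i(p)p^{-i}),
\end{equation}
where $l_2=b$, $l_3=a$, and $l_p=0$ otherwise.

By self-duality, the Gram map is smooth at primitive tuples, so we may count modulo $p$. For $p\ne3$, choose an orthogonal basis of $S/pS$ whose last $l_p$ vectors span the radical, and embed its vectors in turn. In a nondegenerate space of dimension $i$, the vectors $x$ of a given nonzero norm have density $1-\chi_i(p)p^{-i}$, and we continue in $x^\perp$. The primitive isotropic vectors have density $(1-\chi_i(p)p^{-i})(1-\chi_{i-1}(p)p^{1-i})$, and we continue in $x^\perp/x$. This gives \eqref{prim}.

For $p=3$, the form $\theta h$ is symplectic on $\Lambda/\theta\Lambda=\FF_3^{10}$. Lifting an embedding from modulo $\theta$ to modulo $3$ imposes $j(j+1)/2$ independent affine conditions, so it suffices to count modulo $\theta$. The space $S/\theta S$ consists of $(j-a)/2$ hyperbolic pairs and $a$ radical vectors. Each pair, and each radical vector, contributes $1-3^{-i}$ in dimension $i$ and lowers the dimension by two. This proves the claim.

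Multiplying over $p$, we find that the mass is $\kappa\zeta(10)^{-1}\nu_Se_{S,w}(m)$. For $S=0$ this is $\kappa\zeta(10)^{-1}\sigma_9(n)$. By \cite[Theorem 1.1]{ES18}, the mass of all vectors with $Q(v)=n$ is $C\sigma_9(n)$. So $\kappa=C\zeta(10)$.
\end{proof}

For $w\in S^\vee$, let
$$\mu_d(S,w)=\sum_B(-1)^{|B|},$$
where $B$ runs over the sets of root lines $\cE r\subset S$ that span $S\otimes\QQ$ and whose members satisfy $\|\theta h(w,r)\|<d$. This vanishes for all but finitely many $w$.

\subsection*{Some examples}
\begin{enumerate}
\item For $S=R_1$ we have $|U(S)|=6$ and $\nu_S=3^{11}/809$. The vectors $w$ correspond to $z=\theta h(w,r)\in\cE$, with $|w|^2=|z|^2/3$. We have $\mu_d(S,w)=-1$ for $\|z\|<d$, and $\mu_d(S,w)=0$ otherwise. Since $g_3=\theta$, Lemma \ref{local} gives
\begin{equation}\label{R1}
e_{S,w}(n+|w|^2)=3^{-8}\rho(3n+|z|^2).
\end{equation}
\item The constants can be checked at $n=1$. There are two triangulations with two triangles, with vertex degrees $(2,2,2)$ and $(1,1,4)$. Their masses are $\frac{800}{809}C$ and $\frac{9}{809}C$, and their vectors are orthogonal to $36$ and $81$ root lines. The weighted total is $\frac{29529}{809}C$. Proposition \ref{massS} gives $\frac16\cdot\frac{27}{809}\rho(3)\,C$ with $\rho(3)=6562$, which is the same number.
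\item The lattice $R_2$ has four root lines. For $d=2$ one finds
$$\sum_w\mu_2(R_2,w)x^{|w|^2}=3+72x^{1/2}+48x+72x^{3/2}.$$
\end{enumerate}

\section{Proof of Theorem 1}

The closed formula announced in the introduction is
\begin{equation}\label{closed}
W_d(n)=C\sum_{S\in\mathcal S}\frac{\nu_S}{|U(S)|}\sum_{w\in S^\vee}\mu_d(S,w)\,e_{S,w}(n+|w|^2)+O(n^\varepsilon).
\end{equation}
Before proving it, we bound the number of symmetric fullerenes.

\begin{lemma}\label{sym}
There are $O(n^5)$ fullerenes with $2n$ vertices and a nontrivial automorphism.
\end{lemma}

\begin{proof}
Reversal of orientation is induced by an antiunitary automorphism of $\Lambda$. The group of unitary and antiunitary automorphisms is arithmetic, so it has finitely many conjugacy classes of finite subgroups. We may therefore fix the symmetry, and numbers of orbits are bounded by a constant times masses.

For an oriented symmetry $g\ne1$, we count the vectors of $\Lambda^g$ modulo the centralizer of $g$. By \eqref{rank6} and Proposition \ref{siegel}(a), there are $O(n^5)$ orbits; the case of rank one is trivial. If there is no oriented symmetry, then $v$ is fixed by an antiunitary involution. Its fixed vectors form a $\ZZ$-lattice of signature $(1,9)$, on which the centralizer acts through an arithmetic group. Siegel's formula for quadratic forms \cite{Si44} gives $O(n^4)$ orbits.
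\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
By Proposition \ref{sep}, $A_d(n)$ is the mass of the set of pairs $(g,v)\in\Gamma\times\Lambda$ such that $gv=v$, $Q(v)=n$, and $v$ has no short root. Here $\Gamma$ acts on $g$ by conjugation. The pairs with $g=1$ have mass $W_d(n)$.

For any pair with $gv=v$ and $Q(v)=n$, the element $g$ permutes the finitely many short root lines. The sum of $(-1)^{|B/\langle g\rangle|}$ over the $g$-stable sets $B$ of short root lines is $1$ if there is no short root, and $0$ otherwise. Let $\mu(g,S,v)$ be the part of this sum in which the saturation of the span of $B$ is the sublattice $S\subset\Lambda$. Then
\begin{equation}\label{ie}
A_d(n)=\sum_{(g,S,v)\bmod\Gamma}\frac{\mu(g,S,v)}{|\mathrm{Stab}(g,S,v)|}.
\end{equation}
The number $\mu(g,S,v)$ depends on $v$ only through the restriction of $h(v,\cdot)$ to $S$. If it is nonzero, then $S\otimes\QQ$ has a basis of short roots. By \eqref{cs}, the Gram matrix of this basis and its pairings with $v$ lie in a finite set that is independent of $n$. We split the nonzero terms of \eqref{ie} into three cases.

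{\it Case 1: $S$ contains a positive vector.} Then $S$ is nondegenerate and $S^\perp$ is negative definite. So $n$ is at most the norm of the projection of $v$ to $S\otimes\QQ$, which is bounded. These terms contribute a polynomial in $q$.

{\it Case 2: $S$ is degenerate.} Its radical is generated by an isotropic vector $y$, and $h(y,v)\ne0$. Some nonzero multiple of $y$ is a combination of the basis roots with bounded coefficients. So $h(y,v)$ lies in a finite set. Choose an integer $M>0$ such that $M/(2h(y,v))$ always lies in $\cE$. The map
$$v\longmapsto v+\frac{M}{2h(y,v)}\,y$$
does not depend on the choice of the generator $y$. It is $\Gamma$-equivariant, and it preserves both the condition $gv=v$ and the restriction of $h(v,\cdot)$ to $S$. It is a bijection from the triples with $Q(v)=n$ to those with $Q(v)=n+M$. These terms are therefore periodic in $n$.

{\it Case 3: $S$ is negative definite or zero.} The determinant of $S$ is bounded, so there are finitely many $\Gamma$-orbits of such $S$. The stabilizer of $S$ is arithmetic, so there are finitely many orbits of pairs $(g,S)$. The projection $w\in S^\vee$ of $v$ also has finitely many possible values.

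Fix $(g,S,w)$. Then $v=w+x$, where $x$ runs over the vectors of norm $n+|w|^2$ in a coset $K+\gamma$ of $K=(S^\perp\cap\Lambda)^g$. This lattice has signature $(1,k-1)$ for some $k\le10$. The stabilizer of $(g,S,w)$ acts on $K$ with finite kernel, through a subgroup of finite index in $U(K)$. If $k\ge2$, Proposition \ref{siegel}(a) shows that the contribution is a multiple of $q^{-|w|^2}E_{K,\gamma}(q)$, with the finitely many terms of exponent $\le0$ removed. If $k=1$, the same holds with the binary theta series of $K+\gamma$. This proves (a).

For (b), keep only the terms with $g=1$. Cases 1 and 2 contribute $O(1)$. The definite lattices $S$ of rank $9$ give coefficients of binary theta series, which are $O(n^\varepsilon)$. For the other definite lattices we have $\mu(1,S,v)=\mu_d(S,w)$, and each sublattice is the image of $|U(S)|$ embeddings. Proposition \ref{massS} now gives \eqref{closed}.

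A fullerene without symmetry contributes $2$ to each of $W_d(n)$, $A_d(n)$ and $2F_d(n)$. By Lemma \ref{sym}, these numbers differ by $O(n^5)$. In \eqref{closed}, the lattices of rank at least two contribute $O(n^7)$. The terms $S=0$ and $S=R_1$, together with \eqref{R1}, give \eqref{two}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Exchanging the order of summation, we get
$$\sum_{n\le X}\sigma_9(n)=\frac{\zeta(10)}{10}X^{10}+O(X^9),\qquad\sum_{n\le X}\rho(3n+c)=\frac{3^8L(9,\chi)}{9}X^9+O(X^8)$$
for fixed $c\equiv0,1\bmod3$. Moreover
$$\zeta(10)=\frac{(2\pi)^{10}}{264\cdot9!},\qquad L(9,\chi)=\frac{809\sqrt3\,(2\pi)^9}{3^{10}\cdot9!}.$$
There are $3d(d-1)$ elements $z\in\cE$ with $0<\|z\|<d$. By \eqref{two},
$$\frac{\sum_{n\le X}F_d(n)}{\sum_{n\le X}F_1(n)}=1-\frac{220\sqrt3\,d(d-1)}{\pi X}+O(X^{-2}).$$
Now take $X=N/2$. \qed

\section{Proof of Theorem 2}

In this section the implied constants are absolute. Let $K=v_0^\perp\cap\Lambda$, a negative definite lattice of rank $9$. We write vectors as
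$$v=zv_0+u,\qquad u\perp v_0,\qquad z=z_0(\lambda+it),\quad\lambda,t\in\RR,$$
and we denote the real linear form $z\mapsto\lambda$ by $\ell$. Then
\begin{equation}\label{area}
Q(v)=10|z|^2-|u|^2=\tfrac{15}{2}(\lambda^2+t^2)-|u|^2.
\end{equation}
The point $z_0$ is the midpoint of a side of the unit hexagon. Hence $\|z\|\ge\ell(z)$, with equality in an open sector around $z_0$.

The vector $v_0$ is primitive. So for $v\in\Lambda$, the coordinate $z$ ranges over $(10\theta)^{-1}\cE$. Its class modulo $\cE$ determines the class of $u$ in $K^\vee/K\cong\cE/10\theta$.

\begin{lemma}\label{construct}
For every large $n$ there is a fullerene with $2n$ vertices and separation at least $\sqrt{2n/15}-O(n^{1/8})$.
\end{lemma}

\begin{proof}
Restrict $z$ to the coset $(10\theta)^{-1}+\cE$, and let $K+\gamma$ be the corresponding coset for $u$. Then $\gamma_p\ne0$ for $p=2,3,5$. By Lemma \ref{local}, the singular series of the form $|\cdot|^2$ on $K+\gamma$ is $\prod_{p>5}U_p$, which is bounded below. The theta series of this coset has weight $9$. Its Eisenstein part has coefficients $\gg m^8$ for $m\equiv10|z|^2\bmod\ZZ$, and its cuspidal part has coefficients $O(m^{9/2})$. So there is an $m_0$ such that every such $m\ge m_0$ equals $|u|^2$ for some $u\in K+\gamma$.

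Put $x=\sqrt{2n/15}$. The lattice $\cE$ contains $2z_0$ and $2iz_0/\sqrt3$, so the allowed pairs $(\lambda,t)$ contain a rectangular grid. On this grid choose $\lambda\in(x-2,x]$, and then the least $t\ge0$ with
$$m:=\tfrac{15}2(\lambda^2+t^2)-n\ge m_0 .$$
Then $t=O(x^{1/2})$ and $m=O(x^{1/2})$. We obtain $v\in\Lambda$ with $Q(v)=n$ and $|u|=O(x^{1/4})$.

Let $r$ be a root and put $c=\hol_r(v_0)$, a nonzero element of $\cE$. The projection $r'$ of $r$ to $v_0^\perp$ satisfies $|r'|^2=1+|c|^2/30$. Hence $|\hol_r(u)|\le2|c||u|$, and so $\hol_r(v)=c(z+\eta)$ with $|\eta|\le2|u|$. By \eqref{norms}, multiplication by $c$ does not decrease $\|\cdot\|$. Therefore $\|\hol_r(v)\|\ge\lambda-3|u|$, and Proposition \ref{sep} finishes the proof.
\end{proof}

\begin{lemma}\label{stable}
Let $d$ be large and $1\le s\le d^{1/2}$. Let $v\in\cC^\circ$ satisfy $\delta(v)\ge d$ and $Q(v)\le\frac{15}{2}d^2+ds$. Then some $\Gamma$-translate of $v$ satisfies
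$$0\le\lambda-d\ll s,\qquad|u|\ll s,\qquad|t|\ll(ds)^{1/2}.$$
\end{lemma}

\begin{proof}
We first check that the set $\{\delta\ge1,\ Q\le8\}$ is compact modulo $\Gamma$. On it $Q\ge15/2$. By reduction theory, a sequence $v_i$ in this set that leaves all compact sets admits primitive isotropic vectors $y_i\in\Lambda$ with $h(v_i,y_i)\to0$. The $\ZZ$-lattice $(y_i^\perp\cap\Lambda)/\cE y_i$ is even, unimodular and definite of rank $16$. So there is a root $r\perp y_i$. All vectors in $r+\cE y_i$ are roots, and one of them has pairing $O(|h(v_i,y_i)|)$ with $v_i$. This contradicts Proposition \ref{sep}.

By the equality case of Lemma \ref{pack}, we may now assume that $v/d=z_0v_0+o(1)$ as $d\to\infty$.

Let $r_1,\ldots,r_{30}$ be the roots of the edges of the icosahedron, normalized by $\hol_{r_i}(v_0)=1$. For $u\perp v_0$, consider the deformation $z_0v_0+\epsilon u$. The first variation of the length of the $i$-th edge is a fixed positive multiple of $\ell(\hol_{r_i}(u))$. The first variation of the total area is zero. For an equilateral triangle, the variation of the area is proportional to that of the perimeter. Hence
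$$\sum_i\ell(\hol_{r_i}(u))=0 .$$
If all the terms vanish, then to first order each triangle is only rotated, and adjacent triangles turn by the same angle. In that case $u\in\CC v_0$, so $u=0$. It follows that there is a constant $c>0$ with
$$\min_i\ell(\hol_{r_i}(u))\le-c|u|\qquad\text{for all }u\perp v_0 .$$

For our vector $v$, the numbers $\hol_{r_i}(v)=z+\hol_{r_i}(u)$ lie in the sector where $\|\cdot\|=\ell$. So $\delta(v)\ge d$ gives $\lambda-d\ge c|u|$. Since $|u|=o(d)$, we have $|u|^2\le d(\lambda-d)$ for large $d$. Now \eqref{area} gives
$$ds\ge14d(\lambda-d)+\tfrac{15}{2}t^2 .$$
The three bounds follow.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
The upper bound follows from Lemma \ref{construct}, since the number of hexagons is $n-10$.

For the lower bound, take $s=\epsilon d^{1/5}$ with a small constant $\epsilon>0$. Consider the fullerenes with separation at least $d$ and $n\le\frac{15}{2}d^2+ds$. By Lemma \ref{stable}, the lattice point $z$ has $O(s^{3/2}d^{1/2})$ possible values. For each of them, \eqref{area} confines $n$ to an interval of length $O(s^2)$. So the number of values of $n$ that occur is
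$$O(s^{7/2}d^{1/2})=O(\epsilon^{5/2}ds).$$
If $\epsilon$ is small enough, some integer $n$ between $\frac{15}2d^2+\frac12ds$ and $\frac{15}2d^2+ds$ does not occur. Then $h_d>n-10$, which proves the lower bound. \qed

\begin{remark}
Suppose that $h_d=\frac{15}{2}d^2+o(d^{5/4})$. Then Lemma \ref{stable} and \eqref{area} place a norm $|10\theta z|^2$ from $\cE$ within $o(n^{1/4})$ of $30n$, for every large $n$. So any improvement in the order of our upper bound would improve the classical estimate of Bambah--Chowla type \cite{BC47} for the gaps between values of $x^2+xy+y^2$.
\end{remark}

\end{document}
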